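\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assum}[thm]{Assumption}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\1{\mathbf{1}}
\def\a{\alpha}
\def\g{\gamma}
\def\d{\delta}
\def\e{\varepsilon}
\def\si{\sigma}
\def\th{\theta}
\def\vf{\varphi}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}
\def\cF{\mathcal{F}}
\def\ff{\mathfrak{f}}
\def\pf{\noindent{\it Proof.} }
\def\qed{\hfill\rule{.22cm}{.22cm}\medskip}

\begin{document}
\title{\bf On the Existence of Optimal Dividend and Investment Strategies under Renewal Risk Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the finite-horizon dividend and investment problem for the Sparre Andersen model, for which Bai and Ma constructed $\e$-optimal strategies, and we determine when an optimal strategy is guaranteed to exist. If the appreciation rate $\mu$ of the stock exceeds the interest rate $r$, then for every continuous claim distribution there is an exactly optimal feedback strategy. Its closed-loop system has a strong solution, which dominates the surplus of every other optimal strategy. If the claim density is bounded and the claim intensity is continuous, the value function solves the HJB equation classically. For every $\mu\le r$, on the other hand, an optimal strategy can fail to exist, even with Poisson arrivals. The main step is to show that a positive risk premium prevents the difference of two optimal surplus processes from having local time at zero.
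\end{abstract}

\noindent{\bf Keywords.} Optimal dividends, Sparre Andersen model, strong solution, local time, Hamilton--Jacobi--Bellman equation, sticky Brownian motion.

\medskip
\noindent{\it 2020 Mathematics Subject Classification:} 93E20, 91G05, 60H10, 60J55, 35K65.

\section{Introduction}
This paper concerns optimal dividend and investment strategies for an insurer whose claims arrive according to a renewal process. In this setting, known as the Sparre Andersen model, horizontal barriers need not be optimal \cite{AH}, and the survey \cite{AT} lists the optimal strategy as an open problem. With Poisson arrivals, an infinite horizon and unrestricted dividends, Azcue and Muler \cite{AM} solved the problem with investment by means of a stationary equation in one variable. No such reduction is available here.

We use the model of Bai, Ma and Xing \cite{BMX} and Bai and Ma \cite{BM}. On $[s,T]$ the surplus follows
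\begin{equation}\label{surplus}
dX_t=\big[p+rX_t+(\mu-r)\g_tX_t-a_t\big]dt+\si\g_tX_t\,dB_t-dQ_t,\qquad X_s=x.
\end{equation}
Here $p$ is the premium rate, $Q$ is the aggregate claim process, $\g_t\in[0,1]$ is the proportion held in the stock, and $a_t\in[0,M]$ is the dividend rate. With $\tau=\inf\{t\ge s:X_t<0\}$, the insurer maximizes
\begin{equation}\label{payoff}
J=\E\int_s^{\tau\wedge T}e^{-c(t-s)}a_t\,dt
\end{equation}
over strategies adapted to $B$ and $Q$.

In \cite{BMX} the time $W_t$ since the last claim is added to the state, and the value function $V(s,x,w)$ is characterized as a constrained viscosity solution of a degenerate nonlocal Hamilton--Jacobi--Bellman (HJB) equation. For $\mu>r$, maximizing the Hamiltonian suggests the feedback
\begin{equation}\label{candidate}
\g=\frac{(\mu-r)V_x}{\max\{(\mu-r)V_x,\,-\si^2xV_{xx}\}},\qquad
a=\begin{cases}M,&V_x<1,\\0,&V_x>1.\end{cases}
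\end{equation}
Bai and Ma \cite{BM} identify two obstacles: $V$ is not known to have these derivatives, and the closed-loop equation may have no strong solution. They replace $V$ by the solution of a perturbed, nondegenerate equation. Their main result is that the resulting feedback is $\e$-optimal and has a well-posed closed loop. It requires an auxiliary boundary function and an integrability condition on the last claim time \cite[Assumptions 3.1 and 5.2]{BM}. Whether the supremum of (\ref{payoff}) is attained was left open.

We show that the answer depends on the sign of $\mu-r$.
\begin{itemize}
\item If $\mu>r$, a feedback of the form (\ref{candidate}), built from $V$ itself, is exactly optimal, and its closed-loop system has a strong solution. This solution is the pathwise largest optimal surplus process (Theorem \ref{main}). Neither of the two extra conditions is needed, and the claim distribution need not have a density.
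\item If, in addition, the claim density and the claim intensity are bounded, then $V$ is $C^2$ in $x$, and the closed-loop solution is unique as long as the surplus stays positive. For continuous intensity the HJB equation holds classically (Theorem \ref{classical}).
\item For every $\mu\le r$ there is an example with no optimal strategy (Theorem \ref{counter}). This includes the case $\mu=r$, in which the analysis of \cite{BMX} is carried out.
\end{itemize}

Compactness gives an optimal control in the weak sense. The difficulty is to make it adapted to the given Brownian motion, since even a continuous, nondegenerate volatility need not yield a strong solution \cite{Barlow}. Following Perkins \cite{Perkins} and Le Gall \cite{LG}, we reduce this to showing that the difference of two solutions has no local time. They derive that property from regularity of the coefficients. We derive it from optimality: a process lying between two optimal ones has room to take more risk, and when $\mu>r$ the extra risk earns a premium.

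Other recent work treats different models. Miao \cite{Miao} characterizes barrier optimality in renewal models without investment, and uses the same conditioning on the first claim as we do. Bai and Miao \cite{BaiMiao} obtain classical solutions for an exit problem for an affine diffusion with unbounded control. For control problems whose optimal equation has no strong solution, see \cite{CR,WZ}.

Section 2 fixes the notation. Section 3 reduces the problem to one without jumps, and Section 4 gives estimates on its value function. Section 5 contains the local time argument, from which Section 6 constructs the optimal strategy. Section 7 treats classical regularity and uniqueness, and Section 8 gives the counterexample. One technical proof is placed in the Appendix.

\section{Preliminaries}
The Brownian motion $B$, the waiting times between claims and the claim sizes are all independent. The waiting times have distribution function $F$, and the claim sizes have distribution function $G$. We write $\bar F=1-F$ and $\nu=\mu-r$.

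\begin{assum}\label{standing}
(a) The constants $p,r,\mu,\si,c$ are positive, and $M\ge p$.

(b) $G$ is continuous and $G(0)=0$.

(c) $\bar F(t)=\exp\{-\int_0^t\lambda(u)du\}$, where the intensity $\lambda$ is positive, integrable on $(0,T]$, and bounded on $[\e,T]$ for every $\e>0$.
\end{assum}
This assumption is in force throughout. It is the standing assumption of \cite{BM} together with local boundedness of $\lambda$; the proofs in \cite{BM} use that $\lambda$ is bounded.

\medskip\noindent{\bf The Markovian formulation.} The state space is $D=\{(s,x,w):0\le w\le s\le T,\ x\ge0\}$. From $(s,x,w)$, the first waiting time has survival function $\bar F(w+\cdot)/\bar F(w)$. A {\it strategy} is a $[0,1]\times[0,M]$-valued process $(\g,a)$, progressive for the augmented filtration generated by the increments of $B$ and $Q$ after time $s$. (Given $W_s$, the earlier history is independent of these increments, so allowing it changes nothing.) The supremum of (\ref{payoff}) is $V(s,x,w)$. The HJB equation is
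\begin{equation}\label{HJB}
\begin{split}
(\partial_s+\partial_w)V&+\sup_{\g,a}\Big\{\tfrac12\si^2\g^2x^2V_{xx}+(p+rx+\nu\g x-a)V_x+a\Big\}\\
&-(c+\lambda(w))V+\lambda(w)\int_0^xV(s,x-u,0)\,dG(u)=0,
\end{split}
\end{equation}
where $\partial_s+\partial_w$ is read as a directional derivative.

\medskip\noindent{\bf Conventions.} The symbol $V_x$ denotes the right derivative. We say that $V_{xx}$ {\it exists} at a point if $V$ has a second-order Taylor expansion in $x$ there. For $\nu>0$ we set
\begin{equation}\label{Gamma}
\G(s,x,w)=\frac{\nu V_x}{\max\{\nu V_x,-\si^2xV_{xx}\}}\quad\text{if $x>0$, $V_{xx}$ exists and $V_x>0$,}
\end{equation}
and $\G=0$ otherwise. For a continuous semimartingale $Y$, we write $dY\preceq b\,dt$ if its finite variation part is at most $b\,dt$, and we define $\succeq$ likewise. The constant $C$ may change from line to line.

\section{An Auxiliary Control Problem}
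Let $\vf(t,x)=V(t,x,0)$ for $x\ge0$ and $\vf=0$ for $x<0$. The value expected just after a claim is
$$h(t,x)=\int_0^\infty\vf(t,x-u)\,dG(u).$$

\begin{lem}\label{hlem}
The functions $\vf$ and $h$ are nondecreasing in $x$, are $M$-Lipschitz in $t$, and take values in $[0,M(T-t)]$. If $\omega_G$ is the modulus of continuity of $G$, then
$$|h(t,x)-h(t,x')|\le M(T-t)\,\omega_G(|x-x'|).$$
For $t<T$, the function $h(t,\cdot)$ does not attain its supremum.
\end{lem}

\pf A larger surplus can copy the dividends and the invested amounts of a smaller one. For $w=0$, changing $t$ only changes the length of the horizon. This gives the first assertion. The second follows from $h(t,x)=\int G(x-y)\,d_y\vf(t,y)$.

The strategy $(0,M)$ shows that $\sup h(t,\cdot)=\sup\vf(t,\cdot)=M\int_0^{T-t}e^{-cu}du$. Fix $x$ and $t<t'<T$. Given $Q$, the process $B$ is still a Brownian motion. Gronwall's inequality therefore bounds the conditional mean of the total of the claims paid without ruin by a constant $C(x)$, for every strategy. Hence $\P(\tau>t'\,|\,Q)\le C(x)/(Q_{t'}-Q_t)$. Since $\lambda>0$, the variable $Q_{t'}-Q_t$ is unbounded, so $\P(\tau\le t')$ has a positive lower bound independent of the strategy. Thus $h(t,x)\le\vf(t,x)<\sup h(t,\cdot)$. \qed

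Fix the time $\ell=s-w$ of the last claim, and put
$$\rho(t)=e^{-ct}\bar F(t-\ell),\qquad f(t,x)=\rho(t)\lambda(t-\ell)h(t,x).$$
A {\it control} from $(s,x)$ consists of a filtered probability space with a Brownian motion $B$, progressive processes $\a,a$, and a continuous process $X$ such that
\begin{equation}\label{aux}
dX=(p+rX+\nu\a-a)\,dt+\si\a\,dB,\qquad X_s=x,\qquad 0\le\a\le X,\qquad0\le a\le M.
\end{equation}
Here $\a=\g X$ is the amount invested. We often denote a control by $X$ alone. Its reward is
$$R=\E\int_s^T[\rho(t)a_t+f(t,X_t)]\,dt.$$
A control is {\it strong} if it is adapted to the augmented filtration of $B-B_s$.

\begin{lem}\label{first}
The quantity $\rho(s)V(s,x,s-\ell)$ is the supremum of $R$ over strong controls from $(s,x)$. Up to the first claim, an optimal strategy coincides with a strong control attaining this supremum.
\end{lem}

\pf Before the first claim, a strategy coincides with one that depends only on $B$. If the corresponding claim-free surplus becomes negative before $T$ with positive probability, switching to $(\g,a)=(0,p)$ at that time is a strict improvement. So we may assume that this part of the strategy is a strong control. The first claim is independent of $B$ and occurs after $t$ with probability $\bar F(t-\ell)/\bar F(s-\ell)$. Given the history up to that claim, what remains is a strategy for the new state. Hence $\rho(s)J\le R$.

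Conversely, take a strong control and a grid of mesh $\d$. If the first claim leaves the state $(t,y)$ with $y\ge0$, copy a $\d$-optimal strategy for the nearest grid point $(t',y')$ with $t'\ge t$ and $y'\le y$. As $\d\to0$ we have $\vf(t',y')\to\vf(t,y)$, unless $y$ is one of the countably many discontinuities of $\vf(t,\cdot)$. That event is null because $G$ is continuous. Both assertions follow. \qed

\noindent{\bf Relaxed controls.} From here to the end of Section 7 we assume $\nu>0$. A {\it relaxed control} is defined by adding to the right side of (\ref{aux}) a continuous martingale $N$ orthogonal to $B$, with
$$d\langle N\rangle=\si^2(\beta-\a^2)\,dt,\qquad \a^2\le\beta\le X^2,\qquad 0\le\a\le X.$$
The local characteristics of $(X,B,\int a\,dt)$ then range over a compact convex set that depends continuously on $X\ge0$, with drift and volatility of linear growth. In this setting the following facts are classical \cite{ENJ,HL}; see also \cite{ET} and \cite[Chapter 12]{SV}.

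The laws of $(X,B,\int a\,dt)$ form a compact set, with closed graph in $(s,x)$. This family is stable under conditioning and concatenation. Since $R$ is continuous in the law, the relaxed value $v(s,x)$ is attained and is Borel. Moreover,
\begin{equation}\label{DPP}
v(t,X_t)+\int_s^t[\rho(u) a_u+f(u,X_u)]\,du\quad\text{is a supermartingale, and a martingale if $X$ is optimal,}
\end{equation}
and this extends to stopping times. Call an optimal relaxed control {\it maximal} if it maximizes $\E\int_s^TX_t\,dt$ among the optimal ones. Maximal controls exist, and the set of their laws depends measurably on $(\ell,s,x)$. Given the past at time $t$, the continuation of a maximal control is a.s.\ maximal from $(t,X_t)$.

For any relaxed control, we can write $\si\a\,dB+dN=\si\sqrt\beta\,d\hat B$ with a Brownian motion $\hat B$ on an extended space. Then
$$\hat X_t=X_t+\nu\int_s^te^{r(t-u)}(\sqrt{\beta_u}-\a_u)\,du\ \ge X_t$$
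is an ordinary control with invested amount $\sqrt\beta$ and the same dividends. Consequently every maximal control has $N=0$. From now on, ``optimal control'' means an ordinary control with reward $v$.

\section{The Regularity of the Value Function}
Let $\cO=(\ell,T)\times(0,\infty)$. The symbol $\Pi=[t_1,t_2]\times[x_1,x_2]$ denotes a compact rectangle in $\cO$, and constants may depend on it. To {\it localize} processes in $\Pi$ is to consider them from time $s\vee t_1$ until time $t_2$, or until one of them is outside $[x_1,x_2]$ if that comes first. Countably many localizations cover all times at which the processes are in $\cO$.

\begin{lem}\label{lip}
The function $v$ is continuous on $\cO$. For each $\Pi$ there are $C,c_1>0$ such that
\begin{equation}\label{lipest}
v(t,x')-v(t,x)\le C\log(x'/x)\qquad(t\ge t_1,\ 0<x<x'),
\end{equation}
and $v_x\ge c_1$ in a neighbourhood of $\Pi$.
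\end{lem}

\pf Let $x<x'$, and let $\tilde B$ be a Brownian motion independent of the given controls.

Take $X'$ optimal from $(s,x')$, where $s\ge t_1$. From $x$, use $dX=(p+\mu X)dt+\si Xd\tilde B$ until the time $\varsigma$ at which $X$ meets $X'$ (or until $T$), and follow $X'$ afterwards. The loss is at most $C\,\E(\varsigma-s)$. Before $\varsigma$, the process $Y=\log(X'/X)$ has drift at most $\si^2/2$ and variance rate at least $\si^2$. So $\psi=1-e^{-2Y}$ satisfies $d\psi\preceq-\si^2(1-\psi)dt$. It follows that $\E\int_s^\varsigma\psi\,dt\le T\psi_s$ and $\E\int_s^\varsigma(1-\psi)dt\le\psi_s/\si^2$. Adding these gives (\ref{lipest}). Continuity in $t$ follows from (\ref{lipest}), (\ref{DPP}) and $\E|X_t-x|\le C\sqrt{t-s}$.

For the lower bound, take $X$ optimal from $(s,x)$, with dividend rate $a$. From $x'$, use $dX'=(p+\mu X'-a)dt+\si X'd\tilde B$ until $X'$ meets $X$, and follow $X$ afterwards. Then $X'\ge X$ and the dividends agree. Given $(X,a)$, with positive probability $X'$ stays above $X$ and exceeds any prescribed level throughout $[(s+T)/2,T]$. By Lemma \ref{hlem} and $\lambda>0$, we get $v(s,x')>v(s,x)$.

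To quantify this, let $Y=\log(X'/X)$ again. While $(t,X)$ is near $\Pi$, this process has bounded drift and variance rate at least $\si^2$. For a large constant $k$,
$$\Psi=e^{kY}-1-(t-s)-(X-x)^2$$
is therefore a submartingale. For small fixed $\e$ and $x'$ close to $x$, stop at the first time $\varsigma$ when $Y=0$, or $e^{kY}=1+\e$, or $(t-s)+(X-x)^2=\e$. Then $\Psi_\varsigma\le\e$ in the second case and $\Psi_\varsigma\le0$ otherwise. So the second case has probability at least $(k/\e)\log(x'/x)$. In that case $v(\varsigma,X'_\varsigma)-v(\varsigma,X_\varsigma)$ is bounded below by a positive constant, by strict monotonicity and compactness. Finally, (\ref{DPP}) gives $v(s,x')-v(s,x)\ge\E[v(\varsigma,X'_\varsigma)-v(\varsigma,X_\varsigma)]$. \qed

Let $j$ be a smooth probability density supported in $(0,1)$, and set $v^\d(t,x)=\int v(t,x+\d z)j(z)\,dz$.

\begin{lem}\label{ito}
Let $dY=(p+rY+\nu\a-a)dt+dN$ be localized in $\Pi$, where $N$ is a continuous martingale with $d\langle N\rangle=\si^2\beta\,dt$ and $\a,\beta,a$ are bounded. For all progressive $\tilde\a\in[0,Y]$ and $\tilde a\in[0,M]$,
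$$dv^\d(t,Y)\preceq-\Big[\rho\tilde a+f+\tfrac12\si^2(\tilde\a^2-\beta)v^\d_{xx}+\big(\nu(\tilde\a-\a)-(\tilde a-a)\big)v^\d_x\Big]dt.$$
\end{lem}

\pf Fix constants $\tilde\a\ge0$ and $\tilde a\in[0,M]$. Apply (\ref{DPP}) to the control that uses these values while $X>\tilde\a$. Integrating against a test function and letting the time step tend to zero gives
$$v_t+\tfrac12\si^2\tilde\a^2v_{xx}+(p+rx+\nu\tilde\a-\tilde a)v_x+\rho\tilde a+f\le0$$
in the sense of distributions on $\cO\cap\{x>\tilde\a\}$. Since $j$ is supported in $(0,1)$, and $v$ and $f$ are nondecreasing in $x$, the function $v^\d$ satisfies the same inequality. After a further mollification in $t$, it holds pointwise for all $\tilde\a\in[0,x]$ and $\tilde a\in[0,M]$, with $\rho$ and $f$ mollified in $t$. Apply It\^o's formula and remove the time mollification. This is legitimate because $v$ and $\rho$ are continuous and $f$ is a bounded function of $t$ times a continuous function. \qed

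We next compare $v$ with its chords. For two quantities $x^0,x^1$ write $x^\th=(1-\th)x^0+\th x^1$, and define
$$\cN[u](t,x^0,x^1)=\int_0^1u(t,x^\th)\,d\th-\tfrac12\big[u(t,x^0)+u(t,x^1)\big].$$
For smooth $u$, integration by parts gives
\begin{equation}\label{parts}
(x^1-x^0)^2\int_0^1\th(1-\th)u_{xx}(t,x^\th)\,d\th=-2\cN[u].
\end{equation}
Let $X^0,X^1$ be optimal controls on one filtered space, localized in $\Pi$, whose Brownian motions are either identical or independent. Put
$$Z=X^1-X^0,\qquad\Delta=\a^1-\a^0,\qquad n=\cN[v](t,X^0,X^1),\qquad\ff=-\cN[f](t,X^0,X^1).$$
Then $d\langle Z\rangle=\si^2\Sigma\,dt$, where $\Sigma=\Delta^2$ in the identical case and $\Sigma=(\a^0)^2+(\a^1)^2$ in the independent case.

\begin{lem}\label{pair}
Let $\eta$ be progressive with $0\le\eta\le\bar\eta:=2(X^0X^1-\a^0\a^1)$, and set
$$\cP(\eta)=\nu c_1\int_0^1\Big(\sqrt{(\a^\th)^2+\th(1-\th)\eta}-\a^\th\Big)d\th.$$
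Then, on $\{Z\ne0\}$,
\begin{equation}\label{pairineq}
dn\preceq\Big[\ff+\si^2(\eta+\Sigma-\Delta^2)\frac n{Z^2}-\cP(\eta)\Big]dt.
\end{equation}
In the independent case we stop before $|Z|$ falls below a positive constant. In the identical case we also have $dn\preceq\ff\,dt$ throughout.
\end{lem}

\pf Apply Lemma \ref{ito} to $X^\th$, for which $\beta=(\a^\th)^2-\th(1-\th)(\Sigma-\Delta^2)$. Choose $\tilde a=a^\th$ and $\tilde\a^2=(\a^\th)^2+\th(1-\th)\eta$. This is allowed, since expanding the squares gives $(X^\th)^2-(\a^\th)^2\ge\th(1-\th)\bar\eta$. Integrate over $\th$, and use (\ref{parts}) and $v^\d_x\ge c_1$. Then subtract the average of the martingales (\ref{DPP}) for $X^0$ and $X^1$. The dividend terms cancel.

We may let $\d\to0$ provided $\eta+\Sigma-\Delta^2=0$ whenever $|Z|\le\e$, for some $\e>0$. This settles the independent case. In the identical case, use $\eta=0$ for the last assertion, and use $\eta\1_{\{|Z|>\e\}}$ with $\e\downarrow0$ for (\ref{pairineq}). \qed

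The term $\cP(\eta)$ is the premium earned by the extra risk. The next lemma is proved in the Appendix.

\begin{lem}\label{semi}
For each $\Pi$ there is $C_0$ such that $\cN[v](t,x^0,x^1)\ge-C_0(x^1-x^0)^2$ whenever $(t,x^0),(t,x^1)\in\Pi$. Equivalently, $v(t,x)-6C_0x^2$ is concave in $x$ on $\Pi$. Moreover, $v$ is nonincreasing and locally Lipschitz in $t$ on $\cO$.
\end{lem}

\section{The Local Time of Two Optimal Processes}
The following proposition is the central step of the paper.

\begin{prop}\label{key}
Let $X^0,X^1$ be optimal controls from $(s,x^0)$ and $(s,x^1)$, defined on one filtered space and driven by the same Brownian motion. Then the symmetric local time $L$ of $Z=X^1-X^0$ at zero vanishes.
\end{prop}

\pf {\it Step 1: localization.} A nonnegative continuous semimartingale $Y$ with $d\langle Y\rangle\le CY^2dt$ has no local time at zero. Tanaka's formula then gives
\begin{equation}\label{zero}
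\1_{\{Y=0\}}\,dY=0.
\end{equation}
Applying this to $X^0$, $X^1$ and $X^0+X^1+|Z|$ shows that $dL$ does not charge $\{X^0=X^1=0\}$. Since $L$ is continuous, we may therefore localize in a rectangle $\Pi$. All time integrals below, and $L$ itself, refer to the localization interval.

\medskip{\it Step 2: bounds on $\ff$.} Since $f$ is monotone in $x$,
$$|\ff|\le\tfrac12|f(t,X^1)-f(t,X^0)|\le\omega(|Z|),$$
where $\omega$ is a constant multiple of $\omega_G$. Adding $\e e^{r(t-t_1)}$ to $X^i$, while keeping $\a^i$ and $a^i$, gives another control. By optimality and (\ref{lipest}), $\E\int[f(t,X^i+\e)-f(t,X^i)]dt\le C\e$. Hence
\begin{equation}\label{f1}
\E\int|\ff|\,\1_{\{|Z|\le\e\}}\,dt\le C\e\qquad(\e>0).
\end{equation}
The next estimate uses Le Gall's argument \cite{LG}. Let $\tilde h$ be a mollification of $h$, and apply It\^o's formula to $\int_0^{X^\th}\tilde h(t,z)dz$. By Lemma \ref{hlem}, $\E\int(\a^\th)^2\tilde h_x(t,X^\th)dt\le C$, uniformly in $\th$ and in the mollification. Integrate over $\th$, recall that $\tilde h_x\ge0$, and apply Fatou's lemma. For every $\a_*>0$ this gives
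\begin{equation}\label{f2}
\E\int\frac{|\ff|}{|Z|}\,\1_{\{Z\ne0,\ \a^0\wedge\a^1\ge\a_*\}}\,dt<\infty.
\end{equation}

\medskip{\it Step 3: an exponential estimate.} Let $y=n/Z^2$, so that $y\ge-C_0$ by Lemma \ref{semi}. Put
$$c_2=\frac{\nu c_1}{12\si^2x_2},\qquad k=\frac4{c_2},\qquad Y=\frac{n+\d^2}{Z^2},\qquad\Phi=e^{-kY},$$
with $\Phi=0$ when $Z=0$. We claim that
\begin{equation}\label{claim}
\lim_{\d\to0}\ \d\,\E\int\frac\Phi{Z^2}\,d\langle Z\rangle=0.
\end{equation}
Since $n=0$ when $Z=0$, the function $\Phi$ is smooth in $(n,Z)$ near the range of these processes. Also $0\le\Phi\le e^{kC_0}$. For $Z\ne0$ we have $\Phi_{nn}>0$ and
$$\Phi_n=-\frac{k\Phi}{Z^2},\qquad\Phi_Z=\frac{2kY\Phi}Z,\qquad\frac12\Phi_{ZZ}-\frac{\Phi_{nZ}^2}{2\Phi_{nn}}=\frac{(kY-2)\Phi}{Z^2}.$$
The second-order terms in It\^o's formula are thus at least the last expression times $d\langle Z\rangle$. As $Z$ has bounded drift, Lemma \ref{pair} gives, for every allowed $\eta$,
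$$d\Phi\succeq\frac\Phi{Z^2}\big[\Xi(\eta)-k\ff-C|YZ|\big]dt,\qquad\Xi(\eta)=(kY-2)\si^2\Delta^2-k\si^2\eta y+k\cP(\eta).$$

We use two choices of $\eta$. The first is $\eta=(\Delta^2-Z^2)^+$. It is at most $\bar\eta$, because $(\a^0)^2+(\a^1)^2\le(X^0)^2+(X^1)^2$. Since $\cP(\eta)\ge c_2\si^2\eta$ and $y\le Y$, it gives
$$\Xi(\eta)\ge2\si^2\Delta^2-C(1+|Y|)Z^2.$$
For the second, fix $K\ge1$ and suppose that $y\le K$ and $\a^0,\a^1\le2\a_*$. If $\a_*$ is small, a small constant $\eta_*$ is allowed. Since $\int_0^1\sqrt{\th(1-\th)}\,d\th>1/3$,
$$\Xi(\eta_*)\ge k\nu c_1\big(\tfrac13\sqrt{\eta_*}-2\a_*\big)-k\si^2K\eta_*-4(kC_0+2)\si^2\a_*^2.$$
Choose $\eta_*$, and then $\a_*$, so small that the right side is at least $5\si^2\a_*^2$. Then choose $\e_*$ with $k\omega(\e_*)\le\si^2\a_*^2$. These constants do not depend on $\d$. Let
$$\mathcal E=\{|Z|>\e_*\}\cup\{\a^0\wedge\a^1\ge\a_*\}\cup\{y>K\}.$$
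On $\mathcal E$ we use the first choice. Outside $\mathcal E$, either $|\Delta|\ge\a_*$ and we use the first choice, or $\a^0,\a^1\le2\a_*$ and we use the second. In both of these cases $\Xi-k\ff\ge\si^2\Delta^2-C(1+|Y|)Z^2$. Therefore
\begin{equation}\label{expest}
\E\int\frac\Phi{Z^2}\,d\langle Z\rangle\le e^{kC_0}+\E\int\frac\Phi{Z^2}\Big[k|\ff|\1_{\mathcal E}+C(1+|Y|)|Z|\Big]dt.
\end{equation}

Multiply by $\d$. We have $(1+|Y|)\Phi\le Ce^{-k\d^2/(2Z^2)}$, and $(\d/|Z|)e^{-k\d^2/(2Z^2)}$ is bounded and tends to zero. By dominated convergence and (\ref{f2}), everything on the right side of (\ref{expest}) contributes $o(1)$, except the part with $y>K$. For that part, split into the ranges $2^{i-1}\d<|Z|\le2^i\d$ and use (\ref{f1}). Its contribution is at most
$$Ce^{-kK}\sum_{i\in\mathbb Z}2^{-i}e^{-k4^{-i}}\le Ce^{-kK},$$
with $C$ independent of $K$ and $\d$. Letting $K\to\infty$ proves (\ref{claim}).

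\medskip{\it Step 4: conclusion.} Take a new constant $K\ge\max(1,2C_0)$, and let
$$U=\d+|Z|-\frac{Z^2}\d-\frac n{K\d}.$$
Then $U\le\d+|Z|-Z^2/(2\d)\le2\d$, and $U=\d$ when $Z=0$. Also, $U>0$ implies $|Z|<3\d$ and $n\le2K\d^2$. Apply Tanaka's formula to $U^+$ and use $dn\preceq\ff\,dt$:
$$\E L\le2\d+\frac1\d\,\E\int\1_{\{U>0\}}d\langle Z\rangle+C\,\E\int\1_{\{0<|Z|<3\d\}}dt+\frac1{K\d}\,\E\int|\ff|\1_{\{|Z|<3\d\}}dt.$$
The third term tends to zero with $\d$. The fourth is at most $C/K$ by (\ref{f1}). In the second, the part with $|Z|\le\d/K$ is at most $C/K$ by the occupation times formula. On the remaining part $Y\le3K^3$, so that part is at most
$$9e^{3kK^3}\d\,\E\int\frac\Phi{Z^2}\,d\langle Z\rangle,$$
which tends to zero by (\ref{claim}). Hence $\E L\le C/K$ for all large $K$, and $L=0$. \qed

\section{Construction of the Optimal Strategy}

\begin{prop}\label{strong}
For each $(\ell,s,x)$ the maximal control $X^*$ is unique in law and strong. It can be chosen as a Borel function of $(\ell,s,x,B)$. If $X$ is an optimal control from $(s,x')$ with $x'\le x$, driven by the same $B$, then $X\le X^*$. In particular,
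\begin{equation}\label{vV}
v(s,x)=\rho(s)V(s,x,s-\ell).
\end{equation}
\end{prop}

\pf Let $X^0,X^1$ be as in Proposition \ref{key}. By that proposition and Tanaka's formula, $X^0\vee X^1$ and $X^0\wedge X^1$ are controls: they exchange the pairs $(\a^i,a^i)$ according to the sign of $Z$. Their rewards add up to $v(s,x^0)+v(s,x^1)$, so both are optimal. If $X^1$ is maximal and $x^0\le x^1$, it follows that $X^0\le X^1$.

Now couple two maximal controls from $(s,x)$ so that they have the same $B$ and are conditionally independent given $B$. As in the theorem of Yamada and Watanabe \cite{YW}, $B$ remains a Brownian motion in the joint filtration. By the previous paragraph the two processes coincide. Thus the law is unique and $X^*$ is an adapted functional of $B$. So are $\a^*$ and $a^*$, which are determined by $X^*$ and $B$.

The law of $(X^*,B)$ is Borel in $(\ell,s,x)$. Hence $X^*$ is a Borel map from these parameters into $L^2$ of the Wiener space, and it has a jointly Borel version. Finally, (\ref{vV}) follows from Lemma \ref{first}. \qed

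\begin{lem}\label{form}
Every optimal control has the following properties $dt\times d\P$-a.e., with $\G$ and $V_x$ evaluated at $(t,X_t,t-\ell)$. If $X_t>0$, then $\a_t=\G X_t$, and $a_t=M$ when $V_x<1$, while $a_t=0$ when $V_x>1$. If $X_t=0$, then $a_t=p$.
\end{lem}

\pf The last assertion is (\ref{zero}). For the others, localize in $\Pi$ and put
$$H^\d(\tilde\a,\tilde a)=\tfrac12\si^2\tilde\a^2v^\d_{xx}+\nu\tilde\a v^\d_x+\tilde a(\rho-v^\d_x),$$
evaluated at $(t,X_t)$. Apply Lemma \ref{ito} with a maximizer of $H^\d$ over $[0,X_t]\times[0,M]$, and subtract the martingale (\ref{DPP}). Since $0\le v^\d-v\le C\d$,
$$\E\int\big[\max H^\d-H^\d(\a_t,a_t)\big]dt\le C\d.$$
Along $\d=2^{-i}$ the integrand therefore tends to zero a.e. The maximizations in $\tilde\a$ and in $\tilde a$ are separate. By Lemma \ref{semi}, $v^\d_x$ converges everywhere to the right derivative $v_x=\rho V_x>0$. This gives the assertion about $a$.

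Where $v_{xx}$ exists, $v^\d_{xx}\to v_{xx}$. So $\a_t$ maximizes $\frac12\si^2\tilde\a^2v_{xx}+\nu\tilde\a v_x$ over $[0,X_t]$, and the unique maximizer is $\G X_t$. By Lemma \ref{semi}, the set where $v_{xx}$ does not exist is Lebesgue null. Krylov's estimate \cite[Chapter 2]{Kr1} states that $\E\int\a_t|\psi(t,X_t)|dt\le C\|\psi\|_{L^2(\Pi)}$ for Borel $\psi$. Hence $\a_t=0=\G X_t$ a.e.\ on that set. \qed

We can now state the main result. Given a Borel function $A:D\to[0,M]$, consider the closed-loop system
\begin{equation}\label{closed}
dX_t=\big[p+rX_t+\nu\G X_t-A\big]dt+\si\G X_t\,dB_t-dQ_t,\qquad X_s=x,\quad W_s=w,
\end{equation}
where $\G$ is given by (\ref{Gamma}), and both $\G$ and $A$ are evaluated at $(t,X_t,W_t)$.

\begin{thm}\label{main}
Suppose that Assumption \ref{standing} holds and $\mu>r$. There is a Borel function $A:D\to[0,M]$, equal to $M$ on $\{x>0,\,V_x<1\}$ and to $0$ on $\{x>0,\,V_x>1\}$, such that the following hold for every $(s,x,w)\in D$.

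(i) The system (\ref{closed}) has a strong solution $X^*$ up to time $T$ or ruin, and the strategy $(\G,A)(t,X^*_t,W_t)$ is optimal.

(ii) If $(\g,a)$ is any optimal strategy, with surplus $X$ and ruin time $\tau$, then $X_t\le X^*_t$ for all $t<\tau\wedge T$, a.s.

(iii) For any such strategy, a.e.\ on $\{t<\tau\wedge T,\ X_t>0\}$, we have $\g_t=\G(t,X_t,W_t)$, and $a_t=A(t,X_t,W_t)$ unless $V_x(t,X_t,W_t)=1$.
\end{thm}

\pf At time $s$, and after each claim that does not cause ruin, start the maximal control for the current state and follow it until the next claim. By Proposition \ref{strong} this defines a strategy. Let $X^*$ be its surplus and $J^*$ its payoff. By (\ref{vV}), $\rho(s)V$ is the reward of the maximal control. The quantity $\rho(s)J^*$ is the same expression with $J^*(\cdot,\cdot,0)$ in place of $\vf$. Hence
$$0\le V-J^*\le\P(\text{a claim occurs by time }T)\,\sup\,(V-J^*)(\cdot,\cdot,0).$$
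For $w=0$ this probability is at most $F(T)<1$, so the supremum is zero. Thus $J^*=V$ on $D$.

To obtain the feedback form, define
$$A_0(t,x,w)=\liminf_{i\to\infty}\ i\,\E\int_t^{(t+1/i)\wedge T}a^*_u\,du,$$
where $a^*$ is the dividend rate of the maximal control from $(t,x)$ with $\ell=t-w$. The continuation of a maximal control is maximal, and is thus unique in law. So, along a maximal control, $A_0(t,X^*_t,t-\ell)$ is the lower limit of the conditional expectations of $i\int_t^{t+1/i}a^*_u\,du$ given the past at $t$. By Lebesgue differentiation and conditional dominated convergence, it equals $a^*_t$ a.e. Let $A$ have the values in the statement on the two given sets, and let $A=A_0$ elsewhere. Lemma \ref{form} now shows that $X^*$ solves (\ref{closed}), which proves (i).

Let $(\g,a)$ be optimal. Its continuation after each claim is a.s.\ optimal, since otherwise switching to the strategy just constructed would improve it. By Lemma \ref{first}, it is an optimal control between successive claims. Now (iii) follows from Lemma \ref{form}. Assertion (ii) follows from Proposition \ref{strong} by induction on the number of claims. \qed

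\begin{rem}{\rm
Property (ii) determines $X^*$ uniquely, and maximality fixes the dividend rate where (\ref{candidate}) is silent. Under Assumption \ref{standing} alone, we do not claim that $V_{xx}$ exists everywhere, or that (\ref{closed}) has no other solutions. The next section addresses both points for bounded claim densities.}
\end{rem}

\section{Classical Solutions and Uniqueness for the Closed-loop System}

\begin{thm}\label{classical}
In the setting of Theorem \ref{main}, suppose that $G$ has a bounded density and that $\lambda$ is bounded. Then the following hold.

(i) For each $\ell\in[0,T)$, the function $(t,x)\mapsto V(t,x,t-\ell)$ is locally Lipschitz on $[\ell,T)\times(0,\infty)$, has continuous first and second derivatives in $x$, and satisfies (\ref{HJB}) a.e. If $\lambda$ is continuous, this function is $C^{1,2}$ and (\ref{HJB}) holds everywhere on that set.

(ii) The function $\G(t,x,t-\ell)$ is continuous and strictly positive on the same set.

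(iii) Every strong solution of (\ref{closed}) coincides with $X^*$ up to the first time at which $X^*\le0$.
\end{thm}

\pf Extend $\rho$ and $f$ to $t<\ell$ by their values at $\ell$. The estimates of Section 4 still apply, so we may treat $t=\ell$ as an interior time. By Lemma \ref{hlem}, $f$ is Lipschitz in $x$.

\medskip{\it Step 1: a dual equation.} Fix $\Pi$. By Lemma \ref{semi} there is $k\ge1$ such that $\hat v=v-kx^2/2$ satisfies $\hat v_{xx}\le-1$ on $\Pi$ as a distribution. Define
$$\Lambda(t,y)=\max_{x_1\le x\le x_2}[\hat v(t,x)-xy],$$
and let $\xi(t,y)$ be the maximizer. It is continuous, $\Lambda_y=-\xi$, and $q:=\Lambda_{yy}\in[0,1]$. The function $\Lambda$ is Lipschitz and nonincreasing in $t$. Let $\mathcal U$ be the open set where $t_1<t<t_2$ and $x_1<\xi<x_2$. On $\mathcal U$, the number $u=y+k\xi$ is a supergradient of $v(t,\cdot)$ at $\xi$, so $c_1\le u\le C$. Put
$$\cF(x,u,q)=\max_{0\le\a\le x}\Big[\tfrac12\si^2\a^2\Big(k-\frac1q\Big)+\nu\a u\Big],\qquad\cF(x,u,0)=0.$$
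We claim that, a.e.\ on $\mathcal U$,
\begin{equation}\label{dual}
\Lambda_t+\cF(\xi,u,q)+(p+r\xi)u+M(\rho-u)^++f(t,\xi)=0.
\end{equation}

A function that is convex in $y$ and monotone in $t$ has, at almost every point, a Taylor expansion of first order in $t$ and second order in $y$ \cite[Appendix 2]{Kr2}. Let $(t,y)$ be such a point, with $t$ a Lebesgue point of $\lambda(\cdot-\ell)$. Recall that $\hat v(t,x)=\min_y[\Lambda(t,y)+xy]$. For small $\e>0$ and times after $t$, the function $v$ is therefore touched from above at $(t,\xi)$ by a polynomial $\psi$ with
$$(\psi_t,\psi_x,\psi_{xx})=\Big(\Lambda_t+\e,\ u,\ k-\frac1{q+\e}\Big).$$
If $q>0$, it is also touched from below by the polynomial with $-\e$ in place of $\e$. It\^o's formula and (\ref{DPP}) then give ``$\ge$'' in (\ref{dual}) in all cases, and ``$\le$'' if $q>0$.

If $q=0$, use $\a=0$ and a constant dividend rate $a$ on $[t,t+\d]$, starting from the point that this control carries to $\xi(t+\d,y)$. By (\ref{DPP}),
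$$\Lambda(t,y)\ge\Lambda(t+\d,y)+\d\big[(p+r\xi-a)u+\rho a+f(t,\xi)\big]+o(\d).$$
This gives ``$\le$'' and proves (\ref{dual}).

\medskip{\it Step 2: $q$ is continuous and positive.} The maximizer in $\cF$ is
$$\a=\min\Big\{x,\ \frac{\nu uq}{\si^2(1-kq)^+}\Big\},$$
which lies between $q/C$ and $Cq$. Hence $\cF_q=\si^2\a^2/(2q^2)$ lies between two positive constants, and $|\cF_u|+|\cF_x|\le Cq$.

A difference quotient $z$ of $\Lambda$ in $y$ thus satisfies $z_t+bz_{yy}=O(1)$, where $1/C\le b\le C$ and $|z_y|\le1$. Multiply by $\zeta^2z_{yy}$ for a cutoff function $\zeta$ and integrate by parts. This bounds $z_{yy}$ in $L^2_{loc}$, uniformly in the step. So $q_y,\xi_t\in L^2_{loc}(\mathcal U)$, and we may differentiate (\ref{dual}) in $y$. Using $\xi_y=-q$ and $u_y=1-kq$, we get
$$\xi_t=b_1q_y+b_2q+b_3,\qquad b_3=p+r\xi-M\1_{\{u<\rho\}},$$
where $1/C\le b_1\le C$ and $b_2$ is bounded. Therefore $q$ is a bounded weak solution of
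$$-q_t=(b_1q_y+b_2q+b_3)_y .$$
By the De Giorgi--Nash--Moser theorem for uniformly parabolic equations in divergence form with bounded coefficients \cite[Chapter VI]{Lieb}, $q$ is continuous.

On the open set $\{q<1/k\}$ the function $u$ increases in $y$, so $(b_3)_y\ge-rq$. There $q$ is a nonnegative supersolution:
$$-q_t-(b_1q_y+b_2q)_y+rq\ge0.$$
By the strong maximum principle for weak supersolutions \cite[Chapter VI]{Lieb}, the zero set of $q(t,\cdot)$ is open in the section of $\mathcal U$ at time $t$. It is also closed, and the section is an interval. On this interval $\xi$ takes every value in $(x_1,x_2)$, so $q(t,\cdot)$ does not vanish identically. Hence $q>0$.

\medskip{\it Step 3: conclusion.} The map $y\mapsto\xi(t,y)$ is now a diffeomorphism with inverse $\hat v_x(t,\cdot)$. So $v_x$ and $v_{xx}=k-1/q$ are continuous. By (\ref{vV}), equation (\ref{dual}) becomes (\ref{HJB}). If $\lambda$ is continuous, the equation shows that $v_t$ is continuous. This proves (i), and (ii) follows from $v_x>0$.

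Between claims and for $x>0$, the system (\ref{closed}) has a continuous positive diffusion coefficient and a locally bounded drift. Its solution, stopped on reaching zero, is therefore unique in law \cite[Chapters 7 and 10]{SV}. Up to that time $B$ is recovered from $X$, and afterwards its increments are independent of the past. So the joint law of the stopped solution and $B$ is unique. Two strong solutions are then the same function of $B$. Induction on the number of claims proves (iii). \qed

\section{Non-existence when $\mu\le r$}
Without a risk premium the term $\cP(\eta)$ is lost. We show that existence can then fail. We use the following fact \cite{KSS} (see also \cite{Warren}): for $b>0$, the equation
\begin{equation}\label{sticky}
dY=b\,dt+\1_{\{Y>0\}}\,dB,\qquad Y_0=0,
\end{equation}
which describes a sticky Brownian motion, has no strong solution.

\begin{thm}\label{counter}
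Let $p,r,\si,c>0$, $0<\mu\le r$ and $M=p$. Let $\lambda$ be a positive constant, and let $G$ have the density
$$g(x)=(1-x/2)\,\1_{(0,1)}(x)+\tfrac12(x-1)\,\1_{(1,2)}(x).$$
If $T$ is small enough, no strategy is optimal for the initial state $(s,x,w)=(0,1,0)$.
\end{thm}

\pf Lemmas \ref{hlem} and \ref{first} hold for every $\mu$. Throughout the proof $T$ is small, and $C$ does not depend on $T$.

\medskip{\it Step 1: the shape of $f$.} By Lemma \ref{hlem}, $h_x\le p(T-t)$. Let $\kappa=c+\lambda$. Replace a strong control $(\g,a)$ by $(\g,p)$, and put $\Delta_a=\E\int_s^T(p-a)dt$. The mean surplus falls by at most $e^{rT}\Delta_a$ at each time. So the term $f$ loses at most $\rho(s)\lambda pT^2e^{rT}\Delta_a$, while the dividend term gains at least $\rho(s)e^{-\kappa T}\Delta_a$. The reward therefore increases strictly unless $a\equiv p$.

With $a\equiv p$ the surplus is linear in its initial value. Lemma \ref{first} then gives
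$$0\le\vf_x(t,\cdot)\le C(T-t)^2,\qquad\vf(t,0)=p\big(1-e^{-\kappa(T-t)}\big)/\kappa.$$
Now $h=\vf(t,0)G+\vf_x*G$, and $g$ has bounded variation. For $\ell=0$ we obtain
$$f(t,x)=m(t)\big[G(x)+E(t,x)\big],\qquad m(t)=\frac{\lambda p}\kappa\big(e^{-\kappa t}-e^{-\kappa T}\big),$$
where $0\le E_x\le CT$ and $|E_{xx}|\le CT$. Note that $m(T)=0$ and $m'\le-m/T$.

Let $\cL=\frac12\si^2x^2\partial_{xx}+\nu x\partial_x$. Since $\nu\le0$, there is $\e_0>0$, independent of $T$, such that for $t<T$
\begin{equation}\label{Lf}
\cL f\le-\tfrac18\si^2mx^2\ \text{ on }(0,1),\qquad\cL f>0\ \text{ on }(1,1+\e_0),\qquad\cL f\le\tfrac12\si^2mx^2\ \text{ on }(1,\infty).
\end{equation}
At $x=1$, the derivative $f_x$ jumps by $-m/2$. Choose $\zeta$ equal to zero on $(0,1]$, of class $C^2$ on $[1,\infty)$, positive on $(1,\infty)$, and equal to $x^2$ for large $x$. Require also that $\zeta'(1+)=1/2$ and that $\zeta''(1+)$ is very negative. Put $z=m\zeta$. Then $f+z$ has no kink at $1$, and for some $c_3>0$,
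\begin{equation}\label{super}
z_t+rxz_x+\cL(f+z)\le-c_3mx^2\qquad\text{on }(0,\infty),
\end{equation}
as measures in $x$. Indeed, on $(0,1)$ this is (\ref{Lf}). Just to the right of $1$ it follows from the choice of $\zeta''(1+)$. Further to the right the term $z_t\le-m\zeta/T$ dominates.

\medskip{\it Step 2: time changes.} Suppose that an optimal strategy exists. By Lemma \ref{first} and Step 1, there is a process $\g$ adapted to $B$ that maximizes $\E\int_0^Tf(t,X_t)dt$, where
$$dX=X[(r+\nu\g)dt+\si\g\,dB],\qquad X_0=1.$$
Call the maximum $I^*$. Put $\Theta_t=\int_0^t\g_u^2du$, and write $\int_0^t\g\,dB=\hat B(\Theta_t)$ with a Brownian motion $\hat B$ on an extended space. Let $S_u=\exp\{\si\hat B_u+(\nu-\si^2/2)u\}$, a diffusion with generator $\cL$.

A {\it clock} is a family $(\Theta'_t)$ of stopping times for the filtration of this representation, starting at zero, nondecreasing and $1$-Lipschitz in $t$. For a clock put
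$$X^{\Theta'}_t=e^{rt}S(\Theta'_t),\qquad I(\Theta')=\E\int_0^Tf(t,X^{\Theta'}_t)\,dt.$$
The process $X^{\Theta'}$ corresponds to the randomized control that gives weight $\dot\Theta'$ to $\g=1$ and the remaining weight to $\g=0$. For bounded Lipschitz coefficients and a bounded, uniformly continuous reward, randomized and strong controls give the same value \cite{ENJ,ET}. Applying this to $\log X$ yields $I(\Theta')\le I^*$. On the other hand, $\nu\g\le\nu\g^2$, so $X\le X^\Theta$. Hence $\Theta$ maximizes $I$ among all clocks.

\medskip{\it Step 3: $X^\Theta\ge1$.} Fix $t_0<t_0+\d<T$. On the event $\{e^{r\d}X^\Theta_{t_0}<1\}$, pause the clock and then let it catch up:
$$\Theta'_t=\Theta_t\wedge\big(\Theta_{t_0}+(t-t_0-\d)^+\big),\qquad t\ge t_0.$$
Otherwise let $\Theta'=\Theta$. Whenever $\Theta'_t<\Theta_t$, either $\dot\Theta'_t=1$, or the clock is paused and $z(t,X^{\Theta'}_t)=0$. Since $z\ge0$, it follows that a.e.
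$$z(t,X^\Theta)\dot\Theta-z(t,X^{\Theta'})\dot\Theta'\le z(t,X^\Theta)-z(t,X^{\Theta'}).$$
Let $K(t)=\E\int_{\Theta'_t}^{\Theta_t}z(t,e^{rt}S_u)\,du$, so that $K(0)=K(T)=0$. Differentiate $K$, and apply the It\^o--Tanaka formula to $(f+z)(t,e^{rt}S_u)$ between $u=\Theta'_t$ and $u=\Theta_t$. By (\ref{super}),
$$K'(t)+\E\big[f(t,X^\Theta_t)-f(t,X^{\Theta'}_t)\big]\le-c_3m(t)\,\E\int_{\Theta'_t}^{\Theta_t}S_u^2\,du.$$
Integrating over $t$ gives $I(\Theta)<I(\Theta')$ unless $\Theta'=\Theta$ a.s. Taking all rational $t_0$ and $\d$, we see that $\Theta$ is locally constant on $\{t:X^\Theta_t<1\}$. So $X^\Theta$ is increasing on that set. As $X^\Theta_0=1$, the set is empty.

\medskip{\it Step 4: $\g=1$ just above $1$.} Let $x_*=(1+\e_0)e^{-rT}>1$. Fix $t_0$, and let $\varsigma$ be the first time $u\ge\Theta_{t_0}$ at which $S_u\notin(e^{-rt_0},x_*)$. Define $\Theta'=\Theta$ before $t_0$ and
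$$\Theta'_t=\Theta_t\vee\big((\Theta_{t_0}+t-t_0)\wedge\varsigma\big),\qquad t\ge t_0.$$
For $\Theta_t\le u<\Theta'_t$ we have $e^{rt}S_u\in(1,1+\e_0)$. By (\ref{Lf}),
$$I(\Theta')-I(\Theta)=\E\int_0^T\!\!\int_{\Theta_t}^{\Theta'_t}\cL f(t,e^{rt}S_u)\,du\,dt>0$$
unless $\Theta'=\Theta$ a.s. Hence $\g^2=\dot\Theta=1$ a.e.\ on $\{1<X^\Theta<x_*\}$. Also $\g=0$ a.e.\ on $\{X^\Theta=1\}$, because quadratic variation does not charge a level set.

\medskip{\it Step 5: the contradiction.} Put $Y=\si^{-1}\log X^\Theta$ and $\tilde B_t=B_t+(\nu/\si-\si/2)t$. By Steps 3 and 4,
$$dY=(r/\si)\,dt+\1_{\{Y>0\}}\,d\tilde B,\qquad Y_0=0,$$
until time $T$ or until $X^\Theta$ reaches $x_*$. The process $Y$ is adapted to $\tilde B$, which is a Brownian motion under an equivalent measure. So (\ref{sticky}) has a strong solution up to a positive stopping time. After that time, follow the Brownian motion with drift $r/\si$ until it hits zero, and then restart the same functional. The cycle lengths are independent, identically distributed and positive. We obtain a strong solution of (\ref{sticky}) for all times, which is impossible. \qed

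By Theorems \ref{main} and \ref{counter}, an optimal strategy exists for all data satisfying Assumption \ref{standing} if and only if $\mu>r$.

\section{Appendix}
[{\it Proof of Lemma \ref{semi}.}] We work in a slightly larger rectangle, again called $\Pi$.

\medskip{\it Step 1: a linear equation.} Let $P_u$ be the semigroup of $\frac12\si^2(x^2\partial_{xx}+x\partial_x)$. In the variable $\log x$ it is a heat semigroup, with kernel $\mathsf p_u$. Define
$$\bar v(t,\cdot)=\int_t^TP_{u-t}f(u,\cdot)\,du,\qquad\text{so that}\qquad\bar v_t+\tfrac12\si^2(x^2\bar v_{xx}+x\bar v_x)+f=0.$$
Clearly $\bar v_x$ is bounded on $\Pi$. To bound $\bar v_{xx}$, write $h(u,\cdot)=h(t,\cdot)+O(u-t)$. In the variable $\log x$, the second derivative of $P_{u-t}$ has norm at most $C/(u-t)$ on bounded functions, so the error term makes a bounded contribution. The contribution of $h(t,\cdot)$ is also bounded, because $h(t,\cdot)$ is bounded and monotone and $\int_0^\infty|\mathsf p_u'(z)|\,du=\si^{-2}$ for $z\ne0$.

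Let $X^0,X^1$ be optimal controls with independent Brownian motions. Put
$$\kappa=(X^0)^2+(X^1)^2-\Sigma\ge0.$$
The variance rate of $X^\th$, divided by $\si^2$, differs from $(X^\th)^2-2\th(1-\th)X^0X^1$ by at most $\kappa$. Its drift is affine in $\th$. Apply It\^o's formula to a mollification of $\bar v$ along each $X^\th$, use (\ref{parts}), and pass to the limit. The drift of $\cN[\bar v](t,X^0,X^1)$ is then
$$\ff+2\si^2X^0X^1\cN[\bar v]/Z^2+O(\kappa+|Z|).$$
Now take $\eta=\bar\eta$ in Lemma \ref{pair}, so that $\eta+\Sigma-\Delta^2=2X^0X^1$. On subtracting, $\ff$ cancels, and $\hat n=\cN[v-\bar v]$ satisfies
\begin{equation}\label{nhat}
d\hat n\preceq\big[2\si^2X^0X^1\hat n/Z^2+C(\kappa+|Z|)\big]dt,\qquad|\hat n|\le C|Z|.
\end{equation}

\medskip{\it Step 2: a minimum principle.} We use a test function of the type introduced by Ishii and Lions \cite{IL}. Fix $(s_0,x_0)$ in the original rectangle and a small $\e>0$. On the set
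$$s_0\le t\le s_0+\e,\qquad|x^0-x_0|\le\e,\qquad0\le Z=x^1-x^0\le z_0\le\min(\e,1/16),$$
consider
$$\Psi=\hat n+K\psi(Z)+K_1\chi,\qquad\psi(Z)=Z^2-Z^{5/2},\qquad\chi=(t-s_0)^8+(x^0-x_0)^8.$$
Choose $K_1$ with $K_1\e^8\ge\sup|\hat n|$, and require $K\psi(z_0)\ge\sup|\hat n|$. Then $\Psi\ge0$ on the boundary, except possibly on the face $t=s_0$.

Suppose that $\Psi$ has a negative minimum, and start independent optimal controls at the minimum point. While $\Psi<0$ we have $\hat n<-K\psi(Z)$ and $K_1\chi\le CZ$. Moreover,
$$\Sigma=2X^0X^1+Z^2-\kappa,\qquad\tfrac12\psi''=1-\tfrac{15}8Z^{1/2}\ge\tfrac12,$$
and the drift of $\chi$ is at most $C\chi^{3/4}$. By (\ref{nhat}), the drift of $\Psi$ is at most
$$-\tfrac74\si^2x_1^2KZ^{1/2}+C(1+K)Z+CK_1^{1/4}Z^{3/4}+\big(C-\tfrac12\si^2K\big)\kappa.$$
Choose $z_0$ small and then $K$ large, independently of $(s_0,x_0)$. The drift is then bounded above by a negative constant near the minimum point. Stopping on exit from a small neighbourhood of that point makes the expectation of $\Psi$ smaller than its minimum, a contradiction.

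Hence $\hat n(s_0,x_0,x_0+Z)\ge-KZ^2$ for $0\le Z\le z_0$. Since $|\cN[\bar v]|\le CZ^2$ and $v$ is bounded, the bound on $\cN[v]$ follows. The equivalence with concavity holds because $\cN[x^2]=-Z^2/6$, and a continuous function is concave exactly when $\cN\ge0$ on every interval.

\medskip{\it Step 3: regularity in time.} The control $\a=a=0$ shows that $v(t,x)\ge v(t+\d,x)$. By semiconcavity and boundedness, for $(t,x)\in\Pi$, small $\d$ and all $x'\ge0$,
$$v(t+\d,x')\le v(t+\d,x)+v_x(t+\d,x)(x'-x)+C(x'-x)^2.$$
Put $x'=X_{t+\d}$ for an optimal control from $(t,x)$, and use (\ref{DPP}). This gives $v(t,x)\le v(t+\d,x)+C\d$. \qed

\end{document}
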